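\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\rd}[2]{\langle #1\rangle_{#2}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\coker}{coker}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainth}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainl}[theorem]{Main Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{quoted}[theorem]{Quoted results}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{COMPLEMENTS ON SURFACES\\ VIA A CYCLIC COVER}
\author{Claude}
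\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Shokurov's theorem that $n$-complements
on surfaces are bounded, and that $n\in\{1,2,3,4,6\}$ suffices
outside a bounded family. A count of logarithmic $2$-forms on one
cyclic cover replaces the log minimal model program and the long
case analysis of the original proof.
\end{abstract}

\tableofcontents

\section{Introduction}

Complements were introduced in \cite[\S 5]{Sh1}, and the lectures
\cite{P} are a convenient guide to them. The definition is recalled
in \ref{def}. The ground field $k$ is algebraically closed of
characteristic $0$.

\begin{example}\label{line}
On $\PP^1$ take three points with multiplicities $1/2,2/3,4/5$.
This boundary has no $n$-complement with $n\le5$, and it has a
$6$-complement with multiplicities $1/2,2/3,5/6$. The associated
cyclic cover of degree $6$ has, up to a scalar, a single regular
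$1$-form. So it is an elliptic curve, and the least index appears
as the order of an automorphism of that curve. We will see that
the same mechanism works on surfaces.
\end{example}

\begin{example}\label{plane}
On $\PP^2$ take four general lines and
$$B=\tfrac12L_1+\tfrac23L_2+bL_3+b'L_4,\qquad
b,b'\ge\tfrac67,\quad b+b'<\tfrac{11}6.$$
Then $-(K+B)$ is ample. For an $n$-complement $B^+$ with
$n=1,2,3,4,6$, the divisor $nB^+$ would have degree at least
$4,7,10,13,19$ respectively, whereas its degree must be $3n$.
Thus other indices do occur, and the pairs which need them may
depend on real parameters.
\end{example}

\begin{definition}\label{def}
Let $S$ be a normal surface with canonical divisor $K$, and let
$f\colon S\to Z$ be a \emph{contraction}, that is, a proper morphism
with $f_*\OO_S=\OO_Z$. Fix a closed point $z\in Z$. A
\emph{boundary} is a divisor with real multiplicities in $[0,1]$.
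We abbreviate log canonical to lc and Kawamata log terminal to klt.
For $b\in[0,1]$ put
$$\rd bn=\min\{n,\fl{(n+1)b}\},$$
and apply this to boundaries componentwise. An \emph{$n$-complement}
of $K+B$ is a $\QQ$-divisor $B^+$, defined over a neighborhood of
$z$, such that
$$n(K+B^+)\sim0,\qquad K+B^+\text{ is lc},\qquad nB^+\ge\rd Bn.$$
The number $n$ and the complement are \emph{regular} if
$n\in\{1,2,3,4,6\}$.

The function $\rd bn$ is non-decreasing in $b$. For a natural
number $m$,
\begin{equation}\label{round}
\rd{1-1/m}n=n-\fl{n/m}=\lceil n(1-1/m)\rceil .
\end{equation}
Note also that $\rd bn=n$ if $b\ge6/7$ and $n\le6$.
\end{definition}

\begin{mainth}[{Shokurov \cite[1.4]{Sh2}}]\label{main}
There is a finite set $N_2$ of natural numbers with the following
property. Let $S\to Z\ni z$ be a contraction of a surface and $B$
a boundary such that
\begin{description}
\item{\rm (WLF)} $K+B$ is lc, and $-(K+B)$ is nef and big over $Z$;
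\item{\rm (M)} every multiplicity of $B$ either equals $1-1/m$ for
a natural number $m$, or is at least $6/7$.
\end{description}
Then $K+B$ has an $n$-complement with $n\in N_2$. Moreover:
\begin{description}
\item{\rm (i)} if $\dim Z\ge1$, there is a regular complement;
\item{\rm (ii)} the pairs with $Z=\pt$ and without regular
complements form a bounded family. They are exceptional, that is,
all their complements are klt.
\end{description}
\end{mainth}

As in \cite[Remark 1.13]{Sh2}, boundedness means that the pairs
$(S,\Supp B)$ occur among the fibres of a family of finite type
(cf.\ Example~\ref{plane}). The extension in
\cite[Corollary 1.8]{Sh2} to divisors $-(K+B)$ which are not big
is not discussed here.

\begin{remark}
The original proof rests on the Inductive Theorem \cite[2.3]{Sh2},
which gives regular complements for pairs that are not klt. It is
easy when $-(K+B)$ is big. But even under (WLF) it is applied to
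auxiliary pairs for which bigness fails. Its proof then runs through
four cases, involving rulings and Kodaira's list of elliptic fibres.
The remaining pairs are reduced to Picard number $1$ by the log
minimal model program (LMMP) and bounded by Alexeev's theorem
\cite{Al}. Prokhorov \cite[Chapters 8, 9]{P} reworks this along the
same lines. The later approaches \cite{PS,Bi,Ze} reach higher
dimensions or other multiplicities, using the LMMP and the canonical
bundle formula. Liu \cite{Li} obtains an explicit bound for $B=0$,
starting from the Inductive Theorem.

The closest work is Loginov's \cite{Lo}. For an \emph{exceptional}
pair with multiplicities $1-1/m$, he shows that the cyclic cover of
a complement of least index has $p_g=1$, and he deduces that this
index is at most $66$ \cite[Lemmas 2.3, 2.4, 3.1]{Lo}. For
non-exceptional pairs he quotes a form of the Inductive Theorem.

The new point below is that the cover handles the difficult
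non-exceptional pairs as well. We minimize the index among the
complements which are \emph{not} klt, and count logarithmic forms
modulo regular ones. This yields an elliptic curve or $\mathbb G_m$
on which the Galois group acts faithfully, as in Example~\ref{line}.
As a result we need no LMMP beyond contracting $(-1)$-curves, no
canonical bundle formula, no classification of singularities or of
fibres, and no ascending chain condition.
\end{remark}

\begin{remark}
The other arguments have the following sources, and all of them are
given in full. Sections~\ref{ind} and \ref{loc} follow Shokurov
\cite[5.2, 5.6]{Sh1} (cf.\ \cite[Proposition 4.4.1]{P}). The
threshold $6/7$ is his, and Lemma~\ref{approx} is a variant of
\cite[Example 1.11]{Sh2}. The klt case in Section~\ref{glob} is
Loginov's, and the Main Lemma is a logarithmic version of his
Lemma~2.4. Finding the index of a given lc pair from the Galois
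action on its index one cover is a known method (cf.\ \cite{I,F}).
We do not quote Alexeev's theorem. The case we need is proved by a
count of blow-ups in the manner of \cite{Al,AM}, which is short here
because the denominators are already bounded.
\end{remark}

\begin{quoted}
We use the classical theory of non-singular surfaces \cite{BPV,H},
including the Zariski decomposition, and the following general facts.
\begin{description}
\item{(KV)} Let $h\colon X\to Z$ be proper, $D$ a boundary with
$K_X+D$ klt, and $M$ a Cartier divisor with $M-K_X-D$ nef and big
over $Z$. Then $R^ih_*\OO_X(M)=0$ for $i>0$ \cite[\S 1-2]{KMM}.
\item{(CL)} Let $S\to Z$ be a contraction, $B\ge0$, and $-(K+B)$
nef and big over $Z$. On any resolution $Y\to S$, the locus where
the crepant pull back of $K+B$ is not klt meets each fibre of
$Y\to Z$ in a connected set \cite[5.7]{Sh1}, \cite[17.4]{Ko}.
\item{(FC)} The properties lc and klt hold for a pair if and only if
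they hold for its crepant pull back under a proper generically
finite surjection. Negative multiplicities are allowed here
\cite[2.30, 5.20]{KM}.
\item{(RS)} The surface of a klt pair has rational singularities
\cite[5.22]{KM}. Hence an integral divisor on a resolution, of
degree $0$ on all exceptional curves, is the pull back of a Cartier
divisor \cite{Ar}. In particular the surface is $\QQ$-factorial.
\end{description}
For real multiplicities, (KV) follows from the rational case by a
small perturbation, and (CL) follows from (KV) by the usual proof.
\end{quoted}

The plan is as follows. In Section~\ref{ind} we lift complements from
curves, assuming (WLF) only. This settles the local case in
Section~\ref{loc}. In Section~\ref{glob} we show that a global pair
without regular complements is exceptional, and that it has a
complement of index at most $66$ once its multiplicities are cut off
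at $6/7$. In Section~\ref{exc} this complement bounds the surface,
and then the Riemann--Roch formula bounds the index for $B$ itself.

\section{Inductive complements}\label{ind}

\begin{lemma}\label{curve}
If $b_1,\dots,b_r\in[0,1)$ and $\sum b_i\le2$, then
$s_n:=\sum\fl{(n+1)b_i}\le2n$ for some regular $n$.
\end{lemma}

\begin{proof}
Order the numbers so that $b_1\ge b_2\ge\dots$, and put
$t=\sum_{i\ge4}b_i$. Suppose that $s_n>2n$ for $n=1,2,3,4$.
From $s_1\ge3$ we get $b_3\ge1/2$, so $t\le1/2$.

If $b_2<2/3$, then $s_2\ge5$ requires $b_1\ge2/3$ and $b_4\ge1/3$.
The non-zero $b_i$ are then $2/3,1/2,1/2,1/3$, and $s_4=8$, which is
excluded. So $b_2\ge2/3$ and $t\le1/6$.

Now $s_3\ge7$ gives $b_1\ge3/4$, whence $b_2\le3/4$, $b_3\le7/12$ and
$t\le1/12$. Next, $s_4\ge9$ gives $b_1\ge4/5$. It follows that
$b_1\le5/6$, $b_2\le7/10$ and $b_3\le8/15$. Therefore
$s_6\le5+4+3=12$.
\end{proof}

\begin{theorem}\label{lift}
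Assume {\rm (WLF)}, and suppose that $K+B$ is not klt at some point
over $z$. Then $K+B$ has a regular complement.
\end{theorem}

\begin{proof}
We take $Z$ affine and shrink it around $z$ when convenient. Let
$\pi\colon Y\to S$ be a log resolution and $Y_z$ the fibre of $Y$
over $z$. Write
$$K_Y+C+F=\pi^*(K+B),$$
where $C$ is the sum of the components of multiplicity $1$, and $F$
has multiplicities $<1$. The set $C\cap Y_z$ is non-empty, and it is
connected by (CL).

We have $F\ge0$ near $C$. Indeed, the crepant boundary is effective
on the minimal resolution, and $Y$ is obtained from that by blowing
up points. At a non-klt point an effective boundary has multiplicity
$\ge1$, so blowing up such a point gives a curve of multiplicity
$\ge0$. Thus the boundary stays effective near the non-klt locus at
every step.

Put $M=-n(K_Y+C)-\fl{(n+1)F}$.

\smallskip
\emph{Step 1. For some regular $n$, the sheaf $\OO_C(M)$ has a section
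$s$ whose zeros on $Y_z$ are simple and lie at non-singular points of
$C$ outside $\Supp F$.}

Let $C_0$ be the union of the components of $C$ contained in $Y_z$.
It is connected or empty. We may assume that the other components are
finite over $Z$, hence affine. On them the values of $s$ at the
finitely many points over $z$ can be prescribed at will. So it is
enough to find $s$ on $C_0$, non-zero at the nodes of $C$.

Let $C_i\subset C_0$ be a component of genus $g_i$ which meets the
rest of $C$ in $k_i$ points. Let $b_P\in(0,1)$ be the multiplicities
of $F|_{C_i}$. Since $-(K+B)$ is nef,
$$2g_i-2+k_i+\sum b_P\le0,$$
and by definition
$$M\cdot C_i=n(2-2g_i-k_i)-\sum\fl{(n+1)b_P}.$$
By the inequality, $C_0$ is a curve of genus $1$, a cycle of rational
curves, or a chain of rational curves. In the first two cases it
meets neither $F$ nor the rest of $C$. Then
$\OO_{C_0}(M)=\omega_{C_0}^{-n}$ is trivial, and we take $n=1$.

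For a chain it suffices to make all $M\cdot C_i\ge0$. For then
$\OO_{C_0}(M)$ is globally generated, and a general section will do.
If $k_i=0$, then $C_0=C_i$ and Lemma~\ref{curve} applies. If $k_i=2$,
then $M\cdot C_i=0$. If $k_i=1$, then $M\cdot C_i<0$ only when
$\sum b_P=1$ and all $(n+1)b_P$ are integers. As $2,3,5$ are pairwise
coprime, this excludes at most one of $n=1,2,4$. At most two
components have $k_i=1$, so one of these $n$ remains.

\smallskip
\emph{Step 2. Extension.} Write $\{\ \}$ for the fractional part. Then
$$M-C-(K_Y+\{(n+1)F\})=-(n+1)\pi^*(K+B),$$
so $H^1(Y,M-C)=0$ by (KV). Hence $s$ extends to a section of
$\OO_Y(M)$. Let $D$ be its divisor, and put
$$B_Y^+=C+\tfrac1n\bigl(\fl{(n+1)F}+D\bigr),\qquad B^+=\pi_*B_Y^+.$$
Since $n(K_Y+B_Y^+)\sim0$, we get $n(K+B^+)\sim0$ and
$K_Y+B_Y^+=\pi^*(K+B^+)$. Clearly $nB^+\ge\rd Bn$. By Step 1, near
$C\cap Y_z$ the divisor $C+F+D$ has normal crossing support and
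$B_Y^+$ has multiplicities $\le1$.

\smallskip
\emph{Step 3. $K+B^+$ is lc over $z$.} Otherwise $K+B_t$ is not lc at
some point over $z$, where $B_t=(1-t)B+tB^+$ and $t<1$ is close to
$1$. The divisor $-(K+B_t)\equiv-(1-t)(K+B)$ is nef and big over $Z$.
Let $W\subset Y$ be the locus where the pull back of $K+B_t$ is not
klt. Near $C\cap Y_z$ this pull back is lc and $W=C$. Thus
$C\cap Y_z$ is open and closed in $W\cap Y_z$, and the two sets
coincide by (CL). So the pull back is lc along all of $Y_z$, a
contradiction.
\end{proof}

\section{Local complements}\label{loc}

Condition (M) plays no role in this case.

\begin{proof}[Proof of the Main Theorem: Local case]
Let $\dim Z\ge1$. Choose a non-zero regular function near $z$ which
vanishes at $z$, and let $T$ be the divisor of its pull back to $S$.
Let $c\ge0$ be the largest number such that $K+B+cT$ is lc near
$f^{-1}(z)$. Since $T$ is principal, Theorem~\ref{lift} applies to
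$B+cT$. A regular complement of $K+B+cT$ is also one of $K+B$.
\end{proof}

\section{Global complements}\label{glob}

For the rest of the paper we assume:
\begin{description}
\item{(NR)} $Z=\pt$, conditions (WLF) and (M) hold, and $K+B$ has no
regular complement.
\end{description}
Let $\Delta$ be obtained from $B$ by lowering every multiplicity
$>6/7$ to $6/7$. All multiplicities of $\Delta$ have the form $1-1/m$,
and $\rd\Delta n=\rd Bn$ for regular $n$.

\begin{definition}
A \emph{precomplement} is a $\QQ$-divisor $\Theta\ge\Delta$ such that
$n(K+\Theta)\sim0$ for some natural number $n$. The least such $n$ is
its \emph{index}. No condition is put on the singularities.
\end{definition}

Formula (\ref{round}) gives two facts.
\begin{description}
\item{(a)} If $n(K+\Theta)\sim0$ and $n\Theta\ge\rd Bn$, then $\Theta$
is a precomplement. In particular, every complement of $K+B$ is one.
\item{(b)} An lc precomplement of regular index $n$ is an
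$n$-complement of $K+B$.
\end{description}

\begin{theorem}\label{global}
Under {\rm (NR)}, the divisor $K+B$ is klt, every precomplement is
klt, and some precomplement has index at most $66$.
\end{theorem}

\begin{proof}[Proof: Construction of the cover]
By Theorem~\ref{lift}, $K+B$ is klt. So $S$ is $\QQ$-factorial. The
$\QQ$-divisor $-(K+\Delta)$ is big, and therefore precomplements exist.

Every precomplement $\Theta$ is lc. Otherwise, for some $0<t<1$, the
boundary $B_t=(1-t)B+t\Theta\ge\Delta$ is lc but not klt. It satisfies
(WLF), so it has a regular $n$-complement by Theorem~\ref{lift}. Since
$\rd{B_t}n\ge\rd\Delta n=\rd Bn$, this contradicts (NR).

Now fix a precomplement $\Theta$, of index $n$, by the following rule.
\begin{description}
\item{(MIN)} If some precomplements are not klt, $\Theta$ has the least
index among those. If all are klt, $\Theta$ has the least index among
all.
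\end{description}
Let $\sigma$ be a rational $n$-canonical form on $S$ with
$\dv\sigma=-n\Theta$. Write $\sigma=g\eta^n$, where $\eta$ is a
rational $2$-form and $g\in k(S)$. Since $n$ is the index, $g$ is not
a $d$-th power for any divisor $d>1$ of $n$. Hence
$k(S)(\sqrt[n]{g})$ is a cyclic extension of degree $n$, with group
$\mu_n$.

Let $h\colon Y\to S$ be a $\mu_n$-equivariant non-singular projective
model of this extension. The $2$-form $\omega=\sqrt[n]{g}\,h^*\eta$
satisfies $\omega^n=h^*\sigma$, and $\mu_n$ acts on it by a faithful
character. We choose $Y$ so that $\dv\omega$ has simple normal
crossing support.

The crepant pull back of $\Theta$ to $Y$ is the integral divisor
$-\dv\omega$. By (FC), the divisor $D$ of poles of $\omega$ is reduced,
and $D=0$ if and only if $\Theta$ is klt. The proof continues after
the next lemma.
\renewcommand{\qedsymbol}{}
\end{proof}

\begin{mainl}\label{forms}
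Let $\alpha\in H^0(Y,K_Y+D)$ be a non-zero eigenform for $\mu_n$. If
$D\ne0$, assume that $\alpha$ has a pole. Then $\alpha\in k\,\omega$.
\end{mainl}

\begin{proof}
The character of $\alpha$ is that of $\omega^{j+1}$ for some
$0\le j<n$. The rational $j$-canonical form $\omega^{j+1}/\alpha$ is
invariant, so it equals $h^*\tau$ for a rational $j$-canonical form
$\tau$ on $S$.

Let $P\subset S$ be a prime divisor, with multiplicity $1-1/m$ in
$\Delta$ and $\theta$ in $\Theta$. Let $P'\subset Y$ be a prime divisor
dominating $P$, with ramification index $e$. Consider the integer
$a=\ord_P\tau+j$. By the Hurwitz formula,
$$\ord_{P'}\omega+1=e(1-\theta),\qquad \ord_{P'}h^*\tau+j=ea.$$
Therefore
$$ea=e(j+1)(1-\theta)-(\ord_{P'}\alpha+1).$$
If $\theta=1$, this gives $a\le0$. If $\theta<1$, then $P'$ is not in
$D$ and $\ord_{P'}\alpha\ge0$, so $a<(j+1)(1-\theta)\le(j+1)/m$. As
$ma$ is an integer, in both cases $ma\le j$. In other words,
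\begin{equation}\label{key}
-\dv\tau\ge j\Delta .
\end{equation}

If $j=0$, then $\tau$ is a rational function without zeros on the
complete surface $S$. So it is constant, and $\alpha\in k\,\omega$.

If $j>0$, then by (\ref{key}) the divisor $\Theta'=-\frac1j\dv\tau$ is a
precomplement of index at most $j<n$. When $D=0$ this contradicts
(MIN). When $D\ne0$, the forms $\alpha$ and $\omega$ have a common
simple pole. There $h^*\tau$ has a pole of order $j$, so the crepant
pull back of $\Theta'$ has a component of multiplicity $1$. By (FC),
$\Theta'$ is not klt, and this contradicts (MIN) again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}: Non-klt case]
Suppose that some precomplement is not klt, so that $D\ne0$. The space
$H^0(K_Y+D)$ is spanned by eigenforms. By the Main Lemma, the quotient
$H^0(K_Y+D)/H^0(K_Y)$ is the line spanned by $\omega$. By Serre
duality, its dual is
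$$\ker\bigl(H^2(\OO_Y(-D))\to H^2(\OO_Y)\bigr)
=\coker\bigl(H^1(\OO_Y)\to H^1(\OO_D)\bigr).$$
The right side is the Lie algebra of the algebraic group
$$J=\coker\bigl(\Pic^0Y\to\Pic^0D\bigr).$$
The curve $D$ is nodal, so $\Pic^0D$ is an extension of an abelian
variety by a torus, and so is its quotient $J$. Having dimension $1$,
the group $J$ is an elliptic curve or $\mathbb G_m$.

All these identifications are equivariant. Thus $\mu_n$ acts on $J$ by
group automorphisms, and faithfully, since it does so on the Lie
algebra. Hence $n\in\{1,2,3,4,6\}$. By (b) this contradicts (NR). So
every precomplement is klt.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}: Klt case]
(Cf.\ \cite[Lemma 3.1]{Lo}.) Now $D=0$, and $p_g(Y)=1$ by the Main
Lemma. By the Lefschetz principle we may assume that $k=\mathbb C$.
Since $Y$ is not ruled, its minimal model $Y_0$ is unique, $\mu_n$ acts
on it, and $K_{Y_0}^2\ge0$. Noether's formula gives
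$$b_2(Y_0)=22-8q(Y_0)-K_{Y_0}^2\le22.$$
A generator of $\mu_n$ acts on $H^2(Y_0,\QQ)$, and its eigenvalue on the
class of $\omega$ is a primitive $n$-th root of unity. So the $n$-th
cyclotomic polynomial divides the characteristic polynomial. Hence
Euler's function satisfies $\varphi(n)\le22$, which implies $n\le66$.
\end{proof}

\begin{remark}
If all multiplicities of $B$ have the form $1-1/m$, the construction
can be repeated with $B$ in place of $\Delta$. It gives a complement of
$K+B$ of index at most $66$, which is Loginov's bound. For such $B$
the next section is needed only to bound the surfaces.
\end{remark}

\section{Exceptional complements}\label{exc}

We keep (NR), and fix a klt precomplement $\Theta$ of index $n\le66$.
Let $\pi\colon X\to S$ be the minimal resolution, and write
$$K_X+\Theta_X=\pi^*(K+\Theta),\qquad
L=-(K_X+B_X)=-\pi^*(K+B).$$
The divisor $\pi^*K-K_X$ is effective, and $\Supp B\subset\Supp\Theta$.
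Hence $B_X$ and $\Theta_X$ are effective, and
$\Supp B_X\subset\Supp\Theta_X$. The multiplicities of $\Theta_X$ lie in
$\{0,1/n,\dots,(n-1)/n\}$. A number will be called \emph{bounded} if its
absolute value is at most a universal constant.

\begin{theorem}\label{bounded}
Under {\rm (NR)}, the pairs $(S,\Supp B)$ form a bounded family. The
number of components $C_i$ of $B_X$ and all the numbers $C_i\cdot C_j$
are bounded.
\end{theorem}

\begin{proof}
\emph{Step 1. The Picard number $\rho$ of $X$ is bounded.}
We have $H^1(\OO_X)=0$ by (KV), and $-K_X=L+B_X$ is big. So $X$ is
rational by Castelnuovo's criterion. If an irreducible curve $C$ has
$C^2<0$ and multiplicity $\theta$ in $\Theta_X$, then
$$-2\le(K_X+C)\cdot C=(C-\Theta_X)\cdot C\le(1-\theta)C^2\le C^2/n.$$
Thus
\begin{equation}\label{neg}
C^2\ge-2n\quad\text{for every irreducible curve }C\subset X.
\end{equation}
Unless $X=\PP^2$, it is obtained by blowing up points from a ruled
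surface $\mathbb F_e$, and $e\le2n$ by (\ref{neg}). Since
$K_X+\Theta_X\equiv0$, these blow-ups are crepant for the images of
$\Theta_X$.

Let $G$ be the part of $\Theta_X$ which is horizontal for the ruling,
and $G_0$ its image on $\mathbb F_e$. The multiplicities of $G$ add up
to at most $2$, so $G^2\ge-4n$ by (\ref{neg}). The divisor
$-K_{\mathbb F_e}-G_0$ is numerically $v\ge0$ times a fibre, so
$G_0^2=8-4v\le8$. A blow-up with center on the proper transform of
$G_0$ lowers the square of this transform by at least $1/n^2$. Hence
there are at most $N=n^2(8+4n)$ such blow-ups. We may perform them
first. After that the reduced fibres have at most $N$ nodes in total.

Near each of the remaining centers the boundary is supported in a
fibre. Attach to every fibre component the number
$a=1-\theta\in[1/n,1]$, where $\theta$ is its multiplicity in
$\Theta_X$. A center lying on just one component would produce a curve
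with number $1+a>1$, which is impossible. So the center is a node, and
the new curve has number $a+a'$, where $a,a'$ belong to the two
branches. It follows that a sequence of such centers, each on the
exceptional curve of the previous one, has length less than $n$. Each
new curve carries two nodes. So fewer than $2^n$ centers lie over each
of the initial nodes, and $\rho\le2+2^nN$.

\smallskip
\emph{Step 2. A polarization of $X$.}
The surface $\mathbb F_e$ has a very ample divisor of square $e+2$. If
$H$ is very ample on a non-singular surface and $\beta$ is the blow-up
of a point, with exceptional curve $E$, then $2\beta^*H-E$ is very ample
\cite[V, Exercise 3.3]{H}. So $X$ has a very ample divisor $H$ with
bounded $H^2$. By adjunction, $H\cdot\Theta_X=-H\cdot K_X\le H^2+2$.
Hence the number and the degrees of the components of $\Theta_X$ are
bounded. The Hodge index theorem gives $C^2\le(H\cdot C)^2$ for any
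divisor $C$. Applied to $C_i$ and $C_i+C_j$, together with (\ref{neg}),
this bounds all $C_i\cdot C_j$.

\smallskip
\emph{Step 3. A polarization of $S$.}
By (\ref{neg}) and Hadamard's inequality, a negative definite
intersection matrix of curves on $X$ has determinant at most
$d_0=(2n)^\rho$ in absolute value.

Let $-K_X=P+P^-$ be the Zariski decomposition, with nef part $P$. By
Cramer's rule the multiplicities of $P^-$ have a common denominator
$\le d_0$ (cf.\ \cite{BPS}). So the positive number $P^2=-K_X\cdot P$ is
at least $1/d_0$. Every $\pi$-exceptional curve $E$ has $P\cdot E=0$.
Indeed, either $E$ is a component of $P^-$, or
$0\le P\cdot E\le-K_X\cdot E\le0$.

Put $A=\pi_*H$ and $\pi^*A=H+R$. The divisor $R$ is effective, and its
support is the whole exceptional locus. By the Hodge index theorem,
$$A^2\le\frac{(\pi^*A\cdot P)^2}{P^2}=\frac{(H\cdot P)^2}{P^2}
\le d_0\,(H\cdot K_X)^2.$$
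The divisor $A$ is positive on all curves, and the non-zero
multiplicities of $B$ are at least $1/2$. Hence also
$$\tfrac12A\cdot\Supp B\le A\cdot B\le-A\cdot K
=-(H+R)\cdot K_X\le-H\cdot K_X.$$

It remains to find a bounded very ample multiple of $A$ (cf.\
\cite{Ar}). For some $d\le d_0$ the divisor $dR$ is integral, and then
$dA$ is Cartier by (RS). By (KV), $H^1(X,dH)=0$. So a nowhere vanishing
section of $\OO_{dR}(dH+dR)\cong\OO_{dR}$ extends to $X$. Thus
$|dH+dR|$ has no base points on $R$, and clearly it has none
elsewhere. Therefore $dA$ is free and ample. Again by (KV),
$H^1(S,dA)=H^2(S,\OO_S)=0$. This says that $2dA$ is $0$-regular with
respect to $dA$, and so $3dA$ is very ample
\cite[Example 1.8.22]{La}. It embeds $S$ and $\Supp B$ with bounded
degrees, and such pairs form a bounded family.
\end{proof}

\begin{lemma}\label{approx}
Given $r$ and $\delta>0$, there is a finite set of natural numbers
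which contains, for every $(b_1,\dots,b_r)\in[0,1]^r$, a number $m$ with
$|mb_i-\rd{b_i}m|<\delta$ for all $i$.
\end{lemma}

\begin{proof}
Fix a point of the cube. Dirichlet's approximation theorem gives
$m\ge1$ and integers $l_i$ such that
$|mb_i-l_i|<\min\{\delta,b_i,1-b_i\}$ whenever $0<b_i<1$. For these $i$
we get $l_i<(m+1)b_i<l_i+1$, so $\rd bm=l_i$ for all $b$ near $b_i$.
Also $\rd bm=0$ for $b$ near $0$, and $\rd bm=m$ for $b$ near $1$. Hence
the same $m$ serves a neighborhood of the point. The cube is compact.
\end{proof}

\begin{proof}[Proof of the Main Theorem: Global case]
We may assume (NR). Statement (ii) follows from
Theorems~\ref{global} and \ref{bounded}, together with (a). It remains
to find a complement of bounded index.

Write $B_X=\sum b_iC_i$. By Theorem~\ref{bounded}, there is a universal
$\delta\in(0,1/6]$ with $\delta\sum_{i,j}|C_i\cdot C_j|<1$. By
Lemma~\ref{approx}, there is a bounded $m$ such that all multiplicities
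of $\Phi=mB_X-\rd{B_X}m$ are less than $\delta$ in absolute value. Put
$$M=-mK_X-\rd{B_X}m=mL+\Phi.$$
Then $M-K_X=(m+1)L+B_X+\Phi$, and
$$M\cdot(M-K_X)=m(m+1)L^2+L\cdot\bigl(mB_X+(2m+1)\Phi\bigr)
+\Phi\cdot(B_X+\Phi).$$
The first term is positive. The second is non-negative, because $L$ is
nef, $L\cdot C_i=0$ for exceptional $C_i$, and $b_i\ge1/2\ge3\delta$ for
the other $C_i$. The third is greater than $-2$ by the choice of
$\delta$. So by Riemann--Roch,
$$\chi(X,M)=1+\tfrac12M\cdot(M-K_X)>0.$$
The same observations give $L\cdot(K_X-M)<0$, whence $H^2(X,M)=0$.
Therefore there is an effective divisor $M'\sim M$. Put
$$B^+=\tfrac1m\bigl(\rd Bm+\pi_*M'\bigr).$$
Then $m(K+B^+)\sim0$ and $mB^+\ge\rd Bm$. By (a), $B^+$ is a
precomplement, so it is klt by Theorem~\ref{global}. Thus $B^+$ is an
$m$-complement of $K+B$. We take for $N_2$ the regular numbers together
with the finitely many possible values of $m$.
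\end{proof}

\end{document}
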